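\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\Qh}{\mathrm{Q}^{\mathrm{h}}}
\newcommand{\HH}{\mathrm{H}}

\title[A short proof of mixed Bavard duality]{A short proof of Bavard's duality theorem for mixed commutator length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a group $G$ with a normal subgroup $N$, Kawasaki, Kimura, Matsushita and Mimura proved that the stable $(G,N)$-commutator length is dual to the $G$-invariant homogeneous quasimorphisms on $N$. We give a short and self-contained proof of their theorem, for every pair $(G,N)$.

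An extremal quasimorphism is obtained by evaluating a homomorphism $\prod_{n \ge 1} N \to \RR$ on the sequences $(y^{2n})_{n \ge 1}$. The proof uses one commutator identity and Zorn's lemma. It needs no surfaces, chain complexes, filling norms or homogenization.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariant quasimorphisms}
The \emph{defect} of a function $f \colon N \to \RR$ on a group $N$ is
\[ D(f) = \sup_{y,z \in N} |f(yz) - f(y) - f(z)|, \]
and $f$ is a \emph{quasimorphism} when $D(f)$ is finite. It is \emph{homogeneous} when $f(y^k) = k f(y)$ for all $y \in N$ and $k \in \ZZ$.

Suppose from now on that $N$ is a normal subgroup of a group $G$. We say that $f$ is \emph{$G$-invariant} when it is constant on each $G$-conjugacy class in $N$. We write $\Qh(N)^G$ for the space of $G$-invariant homogeneous quasimorphisms on $N$, and $\HH^1(N)^G$ for its subspace of homomorphisms. One obtains the same space by asking only that $|f(gyg^{-1}) - f(y)|$ be bounded over $g \in G$ and $y \in N$, as is done in \cite{KKMM}: for homogeneous $f$, replacing $y$ by $y^n$ multiplies this quantity by $n$.

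\subsection{Mixed commutator length and the duality theorem}
The elements $[g,h] = ghg^{-1}h^{-1}$ with $g \in G$ and $h \in N$ are the \emph{$(G,N)$-commutators}. They generate a subgroup $[G,N]$ of $N$, and they are closed under inversion because $[g,h]^{-1} = [hgh^{-1},h^{-1}]$. Let $\cl_{G,N}$ be the word length on $[G,N]$ with respect to these generators. By subadditivity, the limit
\[ \scl_{G,N}(x) = \lim_{n \to \infty} \frac{\cl_{G,N}(x^n)}{n} \]
exists for $x \in [G,N]$. It is the \emph{stable $(G,N)$-commutator length} of $x$.

The purpose of this paper is to give a simpler proof of the following theorem of Kawasaki, Kimura, Matsushita and Mimura.

\begin{thm}[Mixed Bavard duality, {\cite[Theorem 1.2]{KKMM}}] \label{main thm}
For every group $G$, every normal subgroup $N$ of $G$ and every $x \in [G,N]$,
\[ \scl_{G,N}(x) = \frac{1}{2} \sup_{f \in \Qh(N)^G - \HH^1(N)^G} \frac{|f(x)|}{D(f)}, \]
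where a supremum over the empty set is read as $0$.
\end{thm}

The case $N = G$ is Bavard's theorem \cite{Bavard}; see \cite{Ca} for background. The inequality $\ge$ is elementary. We obtain the opposite inequality in the following form.

\begin{thm}[Extremal quasimorphisms, Theorem \ref{thm extremal}] \label{main thm 2}
For every $x \in [G,N]$ there is $f \in \Qh(N)^G$ with $D(f) \le 1$ and $f(x) = 2 \, \scl_{G,N}(x)$.
\end{thm}

\subsection{Earlier proofs}
The proof in \cite{KKMM} follows Bavard's plan. It introduces $N$-quasimorphisms on $G$ and identifies them, modulo those of defect zero, with the dual of a normed space of $1$-boundaries. It then shows that the resulting filling norm is $4 \, \scl_{G,N}$, by interpreting $\cl_{G,N}$ as the least genus of a suitably labelled triangulated surface. Finally it homogenizes, using the fact that this at most doubles the defect. Kawasaki, Kimura, Maruyama, Matsushita and Mimura later extended the theorem to chains \cite{KKMMM24}, again working with surfaces, and refined that extension in \cite{KKMMM26}.

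A second approach is due to Calegari and Zhuang \cite{CZ}. They observed that a commutator subgroup becomes abelian in its asymptotic cone. They mapped an element $y$ to the sequence of its powers, and applied the Hahn--Banach theorem to a normed vector space inside the cone (see also \cite{Ka17} and \cite[Example 1.16]{Ke}). Kawasaki and Kimura \cite[Section 2]{KK} carried this out for $\cl_{G,N}$, with a vector space of formal products of real powers of elements of $[G,N]$. Their argument is the closest one to ours. It produces quasimorphisms defined only on $[G,N]$, and so it proves Theorem \ref{main thm} under the hypothesis $N = [G,N]$. In general, an invariant quasimorphism on $[G,N]$ need not extend to $N$ (Remark \ref{rem comparison}).

\subsection{Sequences of infinite length}
From \cite{CZ} we take the passage to sequences of powers, and from \cite{KK} the way in which invariance and the defect are checked. Our observation is that the vector space can be dropped, and that the hypothesis $N = [G,N]$ goes away with it.

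We use the group of \emph{all} sequences $(y_n)$ in $N$, and give a sequence the length $\limsup_n \cl_{G,N}(y_n)/n$, which may be infinite. This length descends to the abelianization. The Hahn--Banach argument works in any abelian group, and an infinite length simply imposes no constraint on it. The resulting quasimorphism is therefore defined on all of $N$ from the start. There is no scalar multiplication to construct, and no new limit whose existence has to be proved.

\subsection{Organization of this paper}
Section \ref{section commutators} contains two estimates on commutators, and Section \ref{section HB} contains the Hahn--Banach lemma for abelian groups. These three statements are essentially known, but we prove them in full, so that the paper depends on none of its references. Theorems \ref{main thm 2} and \ref{main thm} are proved in Section \ref{section proof}.

\section{$(G,N)$-commutators} \label{section commutators}

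We begin with the elementary half of the duality, whose proof is the usual one.

\begin{lem} \label{lem easy}
If $f \in \Qh(N)^G$ and $x \in [G,N]$, then $|f(x)| \le 2 D(f) \, \scl_{G,N}(x)$.
\end{lem}

\begin{proof}
For $g \in G$ and $h \in N$ we have $f(ghg^{-1}) + f(h^{-1}) = 0$, and hence $|f([g,h])| \le D(f)$. Thus multiplying an element of $N$ by a $(G,N)$-commutator changes the value of $f$ by at most $2D(f)$. Since $f$ vanishes at the identity,
\[ n |f(x)| = |f(x^n)| \le 2 D(f) \, \cl_{G,N}(x^n) \]
for all $n \ge 1$. Divide by $n$ and let $n \to \infty$.
\end{proof}

The next estimate is classical; see \cite{Bavard} and the proof of \cite[Lemma 2.24]{Ca}. We derive it from the fact that exchanging two pieces of a word costs one commutator, a fact exploited for instance in \cite{He}.

\begin{lem} \label{lem swap}
If $y,z \in N$ and $n \ge 1$, then $(yz)^{2n} z^{-2n} y^{-2n}$ is a product of $n$ commutators of elements of $N$.
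\end{lem}

\begin{proof}
For $u,v,w \in N$ we have
\[ (u\,z\,v\,y\,w)(u\,y\,v\,z\,w)^{-1} = u\,[zv,yv]\,u^{-1}, \]
and the right-hand side is a commutator of elements of $N$. The word $(yz)^{2n}$ has $n$ letters $z$ in its left half and $n$ letters $y$ in its right half. Exchanging these, one pair at a time, gives words
\[ W_0 = (yz)^{2n},\ W_1,\ \dots,\ W_n = y^{2n} z^{2n}. \]
By the identity above, each $W_{i-1} W_i^{-1}$ is a commutator of elements of $N$. Their product over $i = 1, \dots, n$ is $W_0 W_n^{-1}$.
\end{proof}

\section{Length functions} \label{section HB}

\begin{dfn}
A \emph{length function} on a group $\Gamma$ is a function $p \colon \Gamma \to [0,\infty]$ which vanishes at the identity and satisfies $p(a^{-1}) = p(a)$ and $p(ab) \le p(a) + p(b)$ for all $a,b \in \Gamma$.
\end{dfn}

Hahn--Banach theorems for abelian groups and semigroups have long been known; see Aumann \cite{Au} and Kaufman \cite{Kau}. The following version is proved by the standard argument with intersecting intervals.

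\begin{lem} \label{lem HB}
Let $p$ be a length function on an abelian group $A$, written additively. Let $\xi \in A$ and $c \in [0,\infty)$ satisfy $p(k\xi) \ge kc$ for all integers $k \ge 1$. Then there is a homomorphism $\varphi \colon A \to \RR$ with $\varphi(\xi) = c$ and $|\varphi(a)| \le p(a)$ for all $a \in A$.
\end{lem}

\begin{proof}
The set $K = \{ (b,s) \in A \times \RR : |s| \le p(b) \}$ satisfies $K = -K$ and contains the subgroup generated by $(\xi,c)$. By Zorn's lemma, there is a subgroup $H$ of $A \times \RR$ which is maximal subject to $(\xi,c) \in H \subset K$. Since $p(0) = 0$, it meets $\{0\} \times \RR$ trivially. So $H$ is the graph of a homomorphism $\varphi$ defined on a subgroup of $A$, and it suffices to show that every $a \in A$ lies in this subgroup.

For each $(b,s) \in H$ and each integer $k \ge 1$, consider
\[ \{ t \in \RR : |kt - s| \le p(ka - b) \}. \]
This is the closed interval with center $s/k$ and radius $p(ka-b)/k \in [0,\infty]$. Any two of these intervals meet. Indeed, if also $(b',s') \in H$ and $l \ge 1$, then $l(b,s) - k(b',s') \in H \subset K$, so that
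\[ |ls - ks'| \le p(lb - kb') \le l \, p(ka - b) + k \, p(la - b'). \]
After division by $kl$, this says that the distance between the centers is at most the sum of the radii.

Hence the intervals have a common point $t \in \RR$: take the supremum of the left endpoints of the bounded ones, or take $0$ if none is bounded. This means that $k(a,t) + H \subset K$ for all $k \ge 1$. The same inclusion holds for $k = 0$, and for $k \le -1$ because $K = -K$. The maximality of $H$ now gives $(a,t) \in H$.
\end{proof}

\section{Proof of the main theorem} \label{section proof}

We first construct the extremal quasimorphism.

\begin{thm} \label{thm extremal}
For every $x \in [G,N]$ there is $f \in \Qh(N)^G$ with $D(f) \le 1$ and $f(x) = 2 \, \scl_{G,N}(x)$.
\end{thm}

\begin{proof}
Extend $\cl_{G,N}$ to a length function on $N$ by giving it the value $\infty$ outside $[G,N]$. Let $P = \prod_{n \ge 1} N$ be the group of all sequences in $N$ under termwise multiplication. Then
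\[ p\big( (y_n)_n \big) = \limsup_{n \to \infty} \frac{\cl_{G,N}(y_n)}{n} \]
is a length function on $P$. It vanishes on every commutator of $P$, since each term of such a sequence is a single $(G,N)$-commutator. By the triangle inequality, $p$ is constant on the cosets of $[P,P]$. It therefore induces a length function on $A = P/[P,P]$, which we also denote by $p$.

For $y \in N$, let $\iota(y) \in A$ be the class of the sequence $(y^{2n})_n$. For $y,z \in N$ and $g \in G$, the following hold.
\begin{enumerate}[(1)]
\item $\iota(y^k) = k \, \iota(y)$ for all $k \in \ZZ$, since $(y^k)^{2n} = (y^{2n})^k$.
\item $p\big( \iota(gyg^{-1}) - \iota(y) \big) = 0$, since the difference is the class of $([g,y^{2n}])_n$.
\item $p\big( \iota(yz) - \iota(z) - \iota(y) \big) \le 1$, by Lemma \ref{lem swap}.
\item $p\big( k \, \iota(x) \big) = \lim_n \cl_{G,N}(x^{2kn})/n = 2k \, \scl_{G,N}(x)$ for all $k \ge 1$.
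\end{enumerate}
By (4) and Lemma \ref{lem HB}, there is a homomorphism $\varphi \colon A \to \RR$ with $|\varphi| \le p$ and $\varphi(\iota(x)) = 2 \, \scl_{G,N}(x)$. The function $f = \varphi \circ \iota \colon N \to \RR$ is homogeneous by (1), is $G$-invariant by (2), and has defect at most $1$ by (3).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main thm}$]
By Lemma \ref{lem easy}, the right-hand side lies between $0$ and $\scl_{G,N}(x)$. This settles the case $\scl_{G,N}(x) = 0$. If $\scl_{G,N}(x) > 0$, take $f$ as in Theorem \ref{thm extremal}. Lemma \ref{lem easy} forces $D(f) \ge 1$, so $D(f) = 1$. Thus $f \notin \HH^1(N)^G$ and
\[ \frac{1}{2} \cdot \frac{|f(x)|}{D(f)} = \scl_{G,N}(x). \qedhere \]
\end{proof}

We close with a remark, not needed for the proof, on the two obstacles that it avoids.

\begin{rem} \label{rem comparison}
In \cite{KK}, the real power $y^s$ stands for the sequence $(y^{\lfloor sn \rfloor})_n$. The rounding errors are bounded powers of $y$. They are negligible when $y \in [G,N]$, but can have infinite length otherwise. So that construction does not apply as it stands to $N$.

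Nor can one work on $[G,N]$ and then appeal to a general extension result. Following an example of Shtern (see the introduction of \cite{KK}), let $G = N$ be the integer Heisenberg group with standard generators $a$ and $b$. Then $[G,N]$ is infinite cyclic and central, so $[a,b] \mapsto 1$ defines a $G$-invariant homomorphism on it. However, $[a,b]^n = [a^n,b]$ gives $\scl_{G,N}([a,b]) = 0$. By Lemma \ref{lem easy}, every element of $\Qh(N)^G$ vanishes at $[a,b]$.
\end{rem}

\end{document}
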